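\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A short proof of von Neumann's inequality for matrix tuples]
{A short proof of von Neumann's inequality for row contractive matrix tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hartz, Richter and Shalit showed that commuting $n\times n$ matrices forming a
row contraction satisfy von Neumann's inequality on the ball, up to a constant
that depends only on $n$. We give a short proof that uses only linear algebra
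and the Cauchy integral formula. It needs neither the solution of Gleason's
problem nor the M\"obius transformations of the ball. As a by-product, we find
that for a fixed number of variables the best constant grows at most
polynomially in $n$.
\end{abstract}

\maketitle

\section{Introduction}

For a tuple $T=(T_1,\ldots,T_d)$ of operators on a Hilbert space, write
$\|T\|=\|\sum_i T_iT_i^*\|^{1/2}$. The tuple is a \emph{row contraction} if
$\|T\|\le1$, and a \emph{strict} one if $\|T\|<1$. Let $\bB_d$ be the open
Euclidean unit ball of $\bC^d$, and put $\|p\|_\infty=\sup_{z\in\bB_d}|p(z)|$.

The purpose of this note is to give a simple proof of the following theorem of
Hartz, Richter and Shalit \cite[Theorem 1.1]{HRS}, which settled
\cite[Question 9.15]{SSS}.

\begin{thm}\label{thm:main}
For each $n\ge1$ there is a constant $C_n<\infty$ with the following property.
If $d\ge1$ and $T=(T_1,\ldots,T_d)$ is a commuting row contraction on an
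$n$-dimensional Hilbert space, then
\[
  \|p(T)\|\le C_n\|p\|_\infty
  \qquad\text{for all } p\in\bC[z_1,\ldots,z_d].
\]
\end{thm}

Let $C_{d,n}\in[1,\infty]$ denote the best constant when both $d$ and $n$ are
fixed. Thus $C_{d,1}=1$, and we have to show that $\sup_dC_{d,n}<\infty$. An
explicit bound is given in Theorem \ref{thm:explicit}.

The proof in \cite{HRS} is an induction on $n$ modelled on the Schur algorithm.
A joint eigenvalue is moved to the origin by an automorphism of $\bB_d$, and
the function is then divided by the coordinates, using the solution of
Gleason's problem in $H^\infty(\bB_d)$. This produces a multiplier of the
Drury--Arveson space that agrees with $p$ at $T$, and Drury's inequality
\cite{Drury} finishes the argument. Kiri \cite{Kiri} recently extended the
method to other operator balls. His version avoids multipliers, but it still
rests on automorphisms and on Gleason's problem. The case $n=3$ was studied
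further by Piekarz \cite{Piekarz}.

We keep from \cite{HRS} the plan of removing one joint eigenvector at a time,
but we replace all of the tools just named by the identity
\[
  p(T)=(hp)(T)+(I-h(T))\,p(T),
  \qquad
  h(z)=\Big(\frac{1-|\lambda|^2}{1-\ip{z}{\lambda}}\Big)^{2d},
\]
where $\lambda$ is a joint eigenvalue of $T$ \emph{of largest norm}. As
$h(\lambda)=1$, the factor $I-h(T)$ annihilates a joint eigenvector, so the
second term is controlled by $C_{d,n-1}$. The first term is bounded by taking
norms inside the Cauchy integral. Indeed, the Cauchy kernel at $T$ is
$O((1-|\lambda|)^{-d})$ by the choice of $\lambda$, whereas the mean of $|h|$
over the sphere is $(1-|\lambda|^2)^d$. Ordering points by their distance to
the boundary and localizing with powers of a kernel are familiar devices from
the interpolation constructions of Jones \cite{Jones} and Berndtsson
\cite{Berndtsson}, although no result of those papers is needed here.

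Section \ref{sec:prelim} fixes notation, and Section \ref{sec:proof} contains
the proof of Theorem \ref{thm:main}. Apart from basic linear algebra, the only
result taken for granted is the scalar Cauchy formula. The argument does not
recover the multiplier interpolation lemma of \cite{HRS}, which has other uses
in that paper.

Section \ref{sec:growth} is not needed for Theorem \ref{thm:main}. There we
show that another choice of $h$ gives $C_{d,n}\le 2n(17n^2)^d$; for fixed $d$,
the bounds in \cite{HRS,Kiri} are exponential in $n$. We deduce that
$C_{2,n}<C_{d,n}$ for suitable $d$ and $n$, a point left open in
\cite[Section 4]{HRS}.

\section{Preliminaries on joint eigenvalues and the Cauchy formula}
\label{sec:prelim}

Throughout this section, $T$ is a commuting strict row contraction on a
non-zero Hilbert space of finite dimension. For $w\in\bC^d$, set
$\ip{T}{w}=\sum_i\overline{w_i}\,T_i$. This is a row times a column, so
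$\|\ip{T}{w}\|\le\|T\|\,|w|$.

A point $\lambda\in\bC^d$ is a \emph{joint eigenvalue} of $T$ if there is a
vector $v\ne0$ with $T_iv=\lambda_iv$ for all $i$. In this case
$\ip{T}{\lambda}v=|\lambda|^2v$, whence $|\lambda|\le\|T\|<1$. Commuting
matrices have a common eigenvector, so the finite set of joint eigenvalues is
not empty. For the same reason, every eigenspace of $\ip{T}{w}$, being
invariant under $T$, contains a joint eigenvector. Hence every eigenvalue of
$\ip{T}{w}$ equals $\ip{\mu}{w}$ for some joint eigenvalue $\mu$.

Let $\cR$ be the algebra of rational functions generated by the polynomials and
the functions $(1-\ip{z}{w})^{-1}$ with $w\in\bB_d$. For $f\in\cR$, the matrix
$f(T)$ is defined by substitution. All integrals below are over the unit
sphere, with normalized surface measure $\sigma$. The Cauchy formula
\cite[Section 3.2]{Rudin} states that
\begin{equation}\label{eq:cauchy}
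  f(z)=\int f(\zeta)\,(1-\ip{z}{\zeta})^{-d}\,d\sigma(\zeta)
  \qquad(f\in\cR,\ z\in\bB_d).
\end{equation}
Applying it to $f=(1-\ip{\cdot}{w})^{-d}$ at $z=w$ gives
\begin{equation}\label{eq:mass}
  \int|1-\ip{\zeta}{w}|^{-2d}\,d\sigma(\zeta)=(1-|w|^2)^{-d}
  \qquad(w\in\bB_d).
\end{equation}
As in the appendix of \cite{HRS}, one may put $T$ in place of $z$:
\begin{equation}\label{eq:cauchyT}
  f(T)=\int f(\zeta)\,(I-\ip{T}{\zeta})^{-d}\,d\sigma(\zeta)
  \qquad(f\in\cR).
\end{equation}
Indeed, if $f$ is a polynomial, then by \eqref{eq:cauchy} its homogeneous part
of degree $k$ is $\binom{d+k-1}{k}\int f(\zeta)\ip{z}{\zeta}^k\,d\sigma(\zeta)$.
Substitute $T$ and sum over $k$; the binomial series converges uniformly in
$\zeta$ because $\|T\|<1$. The case of a general $f\in\cR$ follows on expanding
each factor $(1-\ip{z}{w})^{-1}$ in a geometric series, which converges at $T$
and uniformly on the sphere.

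\section{Proof of the inequality}\label{sec:proof}

We begin with a resolvent estimate. Both the statement and its proof are due to
Davies and Simon \cite[Sections 2 and 6]{DS}, who also found the sharp constant.

\begin{lem}\label{lem:resolvent}
Let $A$ be an $n\times n$ contraction whose eigenvalues have modulus at most
$r<1$. Then $\|(I-A)^{-1}\|\le 2n/(1-r)$.
\end{lem}

\begin{proof}
In a suitable orthonormal basis, $R=(I-A)^{-1}$ is upper triangular, with
diagonal entries of modulus at most $1/(1-r)$. The matrix
$R+R^*=R(2I-A-A^*)R^*$ is positive semidefinite and its diagonal entries are at
most $2/(1-r)$, so all its entries have modulus at most $2/(1-r)$. It agrees
with $R$ above the diagonal. Hence all entries of $R$ have modulus at most
$2/(1-r)$, which gives the claim.
\end{proof}

The next lemma is the inductive step.

\begin{lem}\label{lem:step}
Let $n\ge2$ and suppose that $C_{d,n-1}<\infty$. Let $T$ be a strict row
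contraction consisting of $d$ commuting $n\times n$ matrices, let $\lambda$ be
a joint eigenvalue of $T$ of largest norm, and put $r=|\lambda|$. If $h\in\cR$
and $h(\lambda)=1$, then every polynomial $p$ with $\|p\|_\infty\le1$ satisfies
\[
  \|p(T)\|\le\Big(\frac{2n}{1-r}\Big)^d\int|h|\,d\sigma
  +\|I-h(T)\|\,C_{d,n-1}.
\]
\end{lem}

\begin{proof}
Let $v$ be a joint eigenvector for $\lambda$, and let $Q$ be the orthogonal
projection onto $v^\perp$. Since $h(T)v=v$, we have $I-h(T)=(I-h(T))Q$, and so
\[
  p(T)=(hp)(T)+(I-h(T))\,Qp(T).
\]
For $|\zeta|=1$, the matrix $\ip{T}{\zeta}$ is a contraction. Its eigenvalues
have the form $\ip{\mu}{\zeta}$ with $|\mu|\le r$. Thus \eqref{eq:cauchyT} and
Lemma \ref{lem:resolvent} give
\[
  \|(hp)(T)\|\le\Big(\frac{2n}{1-r}\Big)^d\int|h|\,d\sigma.
\]
Since $\bC v$ is invariant under $T$, the compression $S$ of $T$ to $v^\perp$
is a commuting row contraction, and $Qp(T)=p(S)Q$. Therefore
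$\|Qp(T)\|\le C_{d,n-1}$.
\end{proof}

To remove the dependence on $d$, we make a unitary change of variables, as is
done in \cite[Section 4]{HRS}. There, Schur's theorem on commutative matrix
algebras leads to $\lfloor n^2/4\rfloor+1$ variables. If one treats a single
vector at a time, that theorem is not needed and $n$ variables suffice.

\begin{lem}\label{lem:variables}
If $d>n$, then $C_{d,n}\le C_{n,n}$.
\end{lem}

\begin{proof}
Let $T=(T_1,\ldots,T_d)$ be a commuting row contraction on $\bC^n$, let $p$ be
a polynomial, and fix $x\in\bC^n$. The subspace
$\{w\in\bC^d:\ip{T}{w}x=0\}$ has codimension at most $n$. A unitary change of
coordinates in $\bC^d$ preserves commutativity, $\|T\|$ and $\|p\|_\infty$, so
we may assume that $T_ix=0$ for $i>n$. By commutativity,
\[
  \|p(T)x\|=\|p(T_1,\ldots,T_n,0,\ldots,0)x\|
  \le C_{n,n}\|p\|_\infty\|x\|.\qedhere
\]
\end{proof}

We can now prove Theorem \ref{thm:main}, in the following explicit form.

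\begin{thm}\label{thm:explicit}
For all $d,n\ge1$, we have $C_{d,n}\le n^d(1+4^d)^n$. Consequently, Theorem
\ref{thm:main} holds with $C_n=n^n(1+4^n)^n$.
\end{thm}

\begin{proof}
In the setting of Lemma \ref{lem:step}, take
\[
  h(z)=\Big(\frac{1-r^2}{1-\ip{z}{\lambda}}\Big)^{2d}.
\]
Then $h(\lambda)=1$, and $\int|h|\,d\sigma=(1-r^2)^d\le2^d(1-r)^d$ by
\eqref{eq:mass}. Since $\|\ip{T}{\lambda}\|\le r$, the Neumann series gives
$\|h(T)\|\le(1+r)^{2d}\le4^d$. Strict row contractions suffice to compute
$C_{d,n}$, because $p(tT)\to p(T)$ as $t\uparrow1$. So the lemma yields
\[
  C_{d,n}\le(4n)^d+(1+4^d)\,C_{d,n-1}.
\]
Starting from $C_{d,1}=1$, induction on $n$ shows that
$C_{d,n}\le n^d\big((1+4^d)^n-1\big)$. The second assertion follows from the
first and Lemma \ref{lem:variables}.
\end{proof}

\section{An application to the growth of the constants}\label{sec:growth}

The exponential growth in Theorem \ref{thm:explicit} comes from the factor
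$\|I-h(T)\|$. By spreading $h$ over a larger part of the sphere, one can bring
this factor close to $1$.

\begin{prop}\label{prop:polynomial}
For all $d,n\ge1$, we have $C_{d,n}\le 2n\,(17n^2)^d$.
\end{prop}

\begin{proof}
In the setting of Lemma \ref{lem:step}, write $\lambda=r\xi$ with $|\xi|=1$.
Fix $L>0$ and define
\[
  u(z)=\frac{1-\ip{z}{\xi}}{1-r},\qquad
  g=\frac{L+1}{L+u},\qquad
  h=\frac{2\,g^{2d}}{1+u}.
\]
With $s=(1+L(1-r))^{-1}<1$, we have
$g(z)=(L+1)s(1-r)/(1-\ip{z}{s\xi})$, and $2/(1+u)$ is the same function with
$L=1$. Thus $h\in\cR$, and $h(\lambda)=1$ because $u(\lambda)=1$. On the sphere
$\operatorname{Re}u\ge0$, so $|h|\le2|g|^{2d}$ there. From \eqref{eq:mass} and
$s^{-2}-1\ge2L(1-r)$ we obtain
\[
  \int|h|\,d\sigma
  \le2\Big(\frac{(L+1)^2(1-r)^2}{s^{-2}-1}\Big)^d
  \le2\Big(\frac{(L+1)^2(1-r)}{2L}\Big)^d.
\]

Next, $1-g=(u-1)/(L+u)$, and therefore
\[
  1-h=\frac{u-1}{u+1}+\frac{2(1-g^{2d})}{u+1}
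  =\frac{u-1}{u+1}\Big(1+\frac{2}{L+u}\sum_{k=0}^{2d-1}g^k\Big).
\]
The matrix $U=u(T)$ satisfies $U+U^*\ge0$. Hence $\|(U-I)y\|\le\|(U+I)y\|$ and
$\|(LI+U)y\|\ge L\|y\|$ for every vector $y$. It follows that
\[
  \|I-h(T)\|\le1+\frac2L\sum_{k=0}^{2d-1}\Big(1+\frac1L\Big)^k
  =2\Big(1+\frac1L\Big)^{2d}-1\le e^{4d/L},
\]
where the last step uses $2t-1\le t^2$. Writing $m$ for the size of the
matrices, we conclude from Lemma \ref{lem:step} that
\[
  C_{d,m}\le2\Big(\frac{m(L+1)^2}{L}\Big)^d+e^{4d/L}\,C_{d,m-1}
  \qquad(m\ge2,\ L>0).
\]
Now take $L=4n$ and iterate over $m=2,\ldots,n$, starting from $C_{d,1}=1$.
Since $25e/4<17$, this gives
\[
  C_{d,n}\le 2n\,e^d\Big(\frac{(4n+1)^2}{4}\Big)^d\le2n\,(17n^2)^d.\qedhere
\]
\end{proof}

No polynomial bound holds uniformly in $d$. As with the lower bounds in
\cite[Section 4]{HRS}, this is seen by compressing the shift on the
Drury--Arveson space.

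\begin{cor}
The sequence $C_{n,n}$ grows faster than every power of $n$. In particular, for
each fixed $d$ we have $C_{d,n}<C_{n,n}$ for all sufficiently large $n$.
\end{cor}

\begin{proof}
Regard $k^2$ variables as the entries of a $k\times k$ matrix $Z$. In the
Drury--Arveson space in these variables, the monomials are orthogonal,
$\|z^\alpha\|^2=\alpha!/|\alpha|!$, and the operators $M_i$ of multiplication
by the variables form a row contraction \cite{Drury}. On homogeneous
polynomials of degree $m\ge1$, one has $M_i^*=\frac1m\,\partial/\partial z_i$.
Let $H$ be the span of $1$ and all minors of $Z$. Then $\dim H\le4^k$, and $H$
is invariant under each $M_i^*$. So the compression $T$ of $(M_i)$ to $H$ is a
commuting row contraction.

For $p=\det Z$, we have $p(T)1=p$. This vector has norm $1$, being a signed sum
of $k!$ distinct monomials of squared norm $1/k!$. The arithmetic-geometric
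mean inequality, applied to the squared singular values of $Z$, shows that
$\|p\|_\infty\le k^{-k/2}$. Adding a zero direct summand to $T$ and using Lemma
\ref{lem:variables} together with the obvious monotonicity of $C_{d,n}$ in $d$,
we find that
\[
  C_{n,n}=\sup_dC_{d,n}\ge k^{k/2}\qquad\text{whenever } n\ge4^k.
\]
The choice $k=\lfloor\log_4n\rfloor$ proves the first assertion. The second
then follows from Proposition \ref{prop:polynomial}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Berndtsson}
B.~Berndtsson, \emph{Interpolating sequences for $H^\infty$ in the ball},
Indag. Math. \textbf{47} (1985), 1--10.

\bibitem{DS}
E.~B. Davies and B.~Simon, \emph{Eigenvalue estimates for non-normal matrices
and the zeros of random orthogonal polynomials on the unit circle},
J. Approx. Theory \textbf{141} (2006), 189--213.

\bibitem{Drury}
S.~W. Drury, \emph{A generalization of von Neumann's inequality to the complex
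ball}, Proc. Amer. Math. Soc. \textbf{68} (1978), 300--304.

\bibitem{HRS}
M.~Hartz, S.~Richter and O.~M. Shalit, \emph{von Neumann's inequality for row
contractive matrix tuples}, Math. Z. \textbf{301} (2022), 3877--3894.

\bibitem{Jones}
P.~W. Jones, \emph{$L^\infty$ estimates for the $\bar\partial$ problem in a
half-plane}, Acta Math. \textbf{150} (1983), 137--152.

\bibitem{Kiri}
R.~Kiri, \emph{Von Neumann type inequalities for NC operator balls},
arXiv:2610.20355 (2026).

\bibitem{Piekarz}
D.~Piekarz, \emph{The von Neumann inequality for $3\times3$ matrices in the
unit Euclidean ball}, arXiv:2310.12908 (2023).

\bibitem{Rudin}
W.~Rudin, \emph{Function theory in the unit ball of $\bC^n$},
Springer, New York, 1980.

\bibitem{SSS}
G.~Salomon, O.~M. Shalit and E.~Shamovich, \emph{Algebras of bounded
noncommutative analytic functions on subvarieties of the noncommutative unit
ball}, Trans. Amer. Math. Soc. \textbf{370} (2018), 8639--8690.

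\end{thebibliography}

\end{document}
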